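\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A dichotomy for hypergraph Zarankiewicz problems\\ on convex and semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the $d$-uniform intersection hypergraph of $n$ sets in $\R^d$ contains no $K^{(d)}_{t,\dots,t}$, then it has $O(tn^{d-1})$ edges, provided that the sets are semialgebraic of bounded complexity, or are convex with no $d+1$ sharing a point. The bound is tight in both $n$ and $t$. Chao, Dong, Liu, Shu and Wang recently proved it for axis-parallel $(d-1)$-dimensional boxes. For $(d-1)$-dimensional simplices the previous bound was $O(n^{d-1+\veps})$, due to Mustafa and Pach.

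A dichotomy follows for $r$ families of convex or semialgebraic sets in $\R^d$. The Zarankiewicz number is $\Theta(tn^{r-1})$ if $d$ of the families are required to be packings, and is $\Omega(n^{r-2/3})$ if fewer are. We also show that if a positive fraction of the $d$-tuples of an arbitrary family of convex sets in $\R^d$ intersect, then the intersection hypergraph contains a complete $d$-partite subhypergraph of linear size. The proofs are topological: we track the holes in the union of a random subfamily as the subfamily grows.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of Zarankiewicz~\cite{Zar}, posed in 1951, is to determine how many edges a $K_{t,t}$-free bipartite graph with parts of size $n$ can have. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} proved the bound $O_t(n^{2-1/t})$. Erd\H{o}s~\cite{Erd} extended it in 1964 to $r$-uniform hypergraphs avoiding the complete $r$-partite hypergraph $K^{(r)}_{t,\dots,t}$, where it becomes $O_{r,t}(n^{r-1/t^{r-1}})$. Random constructions show that the exponent must tend to $r$ as $t$ grows.

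Geometric hypergraphs can be much sparser. However, almost every geometric class contains $K^{(r)}_{n,\dots,n,t-1}$, which has $(t-1)n^{r-1}$ edges. One would like to know when this example is extremal up to a constant factor.

\paragraph{Zarankiewicz problems on intersection hypergraphs.}
Let $\cF=(A_v)_{v\in V}$ be a finite family of sets, possibly with repetitions, and write $A_S=\bigcap_{v\in S}A_v$. The \emph{$r$-uniform intersection hypergraph} $\cH_r(\cF)$ has vertex set $V$, and its edges are the $r$-sets $S$ with $A_S\ne\varnothing$. We denote its number of edges by $f_r=f_r(\cF)$.

The planar case is well understood. A $K_{t,t}$-free intersection graph has $O(tn)$ edges if the sets are curves that pairwise meet a bounded number of times, by Fox and Pach~\cite{FP}. The same holds for convex sets, by Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}.

In $\R^3$ every graph is an intersection graph of convex sets (see~\cite{Tan}), and the natural object in $\R^d$ is $\cH_d(\cF)$. Mustafa and Pach~\cite{MP} studied it for $n$ simplices of dimension $d-1$. For $d\ge3$, fixed $t$ and every $\veps>0$, they proved that $f_d=O(n^{d-1+\veps})$ if $K^{(d)}_{t,\dots,t}$ is forbidden. This is tight apart from the $\veps$.

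Recently, Chao, Dong, Liu, Shu and Wang~\cite{CDLSW} determined for which prescribed directions $r$ families of axis-parallel boxes obey the bound $O(tn^{r-1})$. The heart of their work is the case of $d$ families of $(d-1)$-dimensional boxes in $\R^d$, the $i$-th family being perpendicular to the $i$-th axis. Their argument uses the grid structure of boxes and the fact that boxes have Helly number $2$. This raises the following question.
\begin{center}
\emph{Is the bound $O(tn^{d-1})$ a feature of boxes, or of the space $\R^d$?}
\end{center}
We show that it comes from the topology of $\R^d$. A set is \emph{semialgebraic of complexity at most $s$} if it is determined by the signs of at most $s$ polynomials of degree at most $s$.

\begin{theorem}\label{thm:main}
Let $d,t\ge2$, and let $\cF$ be a family of $n$ subsets of $\R^d$ such that $\cH_d(\cF)$ is $K^{(d)}_{t,\dots,t}$-free.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
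\item If the sets are semialgebraic of complexity at most $s$, then $f_d=O_{d,s}(tn^{d-1})$.
\item If the sets are convex and no $d+1$ of them have a common point, then $f_d=O_d(tn^{d-1})$.
\end{enumerate}
\end{theorem}

Both bounds are tight. Part (a) removes the $\veps$ from the theorem of Mustafa and Pach. It also allows curved sets of any dimension, in any position. Part (b) places no bound on the complexity of the sets. We do not know whether its hypothesis on $(d+1)$-tuples is needed.

Theorem~\ref{thm:main} yields a dichotomy for several families. The \emph{$r$-partite intersection hypergraph} of $\cB_1,\dots,\cB_r$ has an edge for each intersecting $r$-tuple with one member from every family. A \emph{packing} is a family of pairwise disjoint sets. Let $z^k_{d,r}(n;t)$ be the maximum number of edges in a $K^{(r)}_{t,\dots,t}$-free $r$-partite intersection hypergraph of $r$ families of $n$ convex sets in $\R^d$, of which the first $k$ are packings.

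\begin{theorem}\label{thm:dichotomy}
Let $d,r\ge2$, let $0\le k\le\min\{d,r\}$, and let $2\le t\le n$. Then
\[
z^k_{d,r}(n;t)=\begin{cases}\Theta_r(tn^{r-1})&\text{if }k=d,\\ \Omega(n^{r-2/3})&\text{if }k<d.\end{cases}
\]
The same holds for semialgebraic sets of complexity at most $s$, for any $s\ge s_0(d)$, with the constant in the upper bound depending also on $s$.
\end{theorem}

Thus, for fixed $t$, the gap between the two regimes is polynomial. In the central case of~\cite{CDLSW} described above, a small perturbation turns each family into a packing, so that case is an instance of $k=d=r$.

To obtain the linear dependence on $t$ for convex sets, we prove a result of independent interest. The fractional Helly theorem~\cite{KL} says that if a positive fraction of the $(d+1)$-tuples in a family of convex sets in $\R^d$ intersect, then a positive fraction of the sets share a point. For $d$-tuples this fails, as hyperplanes in general position show. The following substitute holds for all families of convex sets.

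\begin{theorem}\label{thm:dense}
For all $d\ge2$ and $\alpha>0$ there is $\gamma>0$ with the following property. If $\cF$ is a family of at most $n$ convex sets in $\R^d$ with $f_d\ge\alpha n^d$, then $\cH_d(\cF)$ contains $K^{(d)}_{t,\dots,t}$ for some $t\ge\gamma n$.
\end{theorem}

The planar case is due to Fox, Pach and T\'oth~\cite{FPT}. To our knowledge the statement is new for $d\ge3$.

\paragraph{Related Zarankiewicz problems.}
For general semialgebraic hypergraphs, the bounds of Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ} and of Tidor and Yu~\cite{TY} have exponents that tend to $r$ as the number of parameters describing a vertex grows. In Theorem~\ref{thm:main}, that number affects only the constant. For axis-parallel boxes that may overlap within each family, Chan, Keller and Smorodinsky~\cite{CKS} found the exact polylogarithmic excess over $tn^{r-1}$.

Our proof borrows several ideas. The plan of finding a small dense subfamily and then applying a density theorem is that of~\cite{HMST}, whose tool for finding the subfamily is specific to graphs. Comparing a random sample with the same sample minus one element is in the spirit of Clarkson and Shor~\cite{CS} and of Tagansky~\cite{Tag}. Replacing geometric hypotheses by bounds on Betti numbers is familiar from topological Helly theory; see~\cite{GPPTW}.

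\paragraph{Paper organization.}
Section~\ref{sec:lower} gives the constructions. Section~\ref{sec:overview} states the topological result behind the upper bounds and outlines its proof. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:remarks} lists open questions.

\section{The lower bound constructions}\label{sec:lower}

The constructions use only rectangular boxes, possibly degenerate and not necessarily axis-parallel. They therefore serve for both convex and semialgebraic sets. We write $[n]=\{1,\dots,n\}$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:dichotomy}]
Suppose first that $k=d$. For $j\le d$, let $\cB_j$ consist of the slices $[0,n]^d\cap\{x_j=i\}$ with $i\in[n]$. For $j>d$, let $\cB_j$ consist of $n$ copies of $[0,n]^d$. Translate all but $t-1$ members of $\cB_r$ far from the cube and from one another. The intersection hypergraph is $K^{(r)}_{n,\dots,n,t-1}$ together with isolated vertices.

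Now let $k<d$. Take $n$ points and $n$ lines in the plane with $\Omega(n^{4/3})$ incidences (see~\cite{ST}). Choose a closed interval $I\supseteq[n]$ such that $I^2$ contains every point and meets every line. Let $\cB_1$ consist of the sets $\{p\}\times I^{d-2}$, one for each point, and let $\cB_2$ consist of the sets $(\ell\cap I^2)\times I^{d-2}$, one for each line. Let every other family consist of $n$ copies of $I^d$.

For $2\le j\le k$, replace the $i$-th member of $\cB_j$ by its intersection with the hyperplane $\{x_{j+1}=i\}$. This is possible because $3\le j+1\le d$. The first $k$ families are now packings, and an $r$-tuple intersects exactly when its point lies on its line. So the hypergraph is $K^{(r)}_{2,\dots,2}$-free and has $\Omega(n^{r-2/3})$ edges.
\end{proof}

For $r=d$, the union of the families in the first construction shows that Theorem~\ref{thm:main} is tight.

\section{The upper bound---overview of ideas}\label{sec:overview}

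We prove Theorem~\ref{thm:main} in a form that is sensitive to the number of smaller intersecting tuples.

\begin{theorem}\label{thm:refined}
Under the hypotheses of Theorem~\ref{thm:main},
\[
f_d\le\Lambda\sum_{j=1}^{d-1}t^{d-j}f_j,
\]
where $\Lambda$ depends only on $d$ and $s$ in case \textup{(a)}, and only on $d$ in case \textup{(b)}.
\end{theorem}

This implies Theorem~\ref{thm:main}, because $f_j\le n^j$ and we may assume $t\le n$.

\paragraph{Tame families.}
All chains, homology and cohomology have coefficients in $\mathbb F_2$. View $\R^d$ as a subset of $S^d=\R^d\cup\{\infty\}$. For $\beta\ge1$, a finite family $\cF=(A_v)_{v\in V}$ of compact subsets of $\R^d$ is \emph{$\beta$-tame} if
\begin{enumerate}[label=(T\arabic*),nosep]
\item all the $A_v$ are subcomplexes of one triangulation of $S^d$;
\item for every nonempty $S\subseteq V$, the Betti numbers of $A_S$ sum to at most $\beta$;
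\item $A_S=\varnothing$ whenever $|S|>d$.
\end{enumerate}
We use three standard facts about semialgebraic sets~\cite{BPR}. Finitely many of them can be triangulated simultaneously. Their Betti numbers are bounded in terms of $d$ and the complexity. Quantifier elimination preserves bounded complexity. In particular, convex polytopes satisfying (T3) form a $1$-tame family.

An \emph{edge} will always mean an edge of $\cH_d(\cF)$. A \emph{crossing} of an edge $e$ is a connected component of $A_e$. A tame family has at most $\beta f_d$ crossings, and they are pairwise disjoint by (T3).

For $R\subseteq V$, put $U_R=\bigcup_{v\in R}A_v$. A \emph{hole} of $R$ is a connected component of $S^d\setminus U_R$. By (T3), a crossing of $e$ lies in a hole of $R$ if $e\cap R=\varnothing$, and lies in $U_R$ otherwise.

\begin{proposition}\label{prop:patch}
For all $d\ge2$ and $\beta\ge1$ there are $c,C>0$ with the following property. Let $\cF$ be $\beta$-tame, let $m\ge C$, and suppose that
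\begin{equation}\label{eq:many}
f_d>2\beta\sum_{j=1}^{d-1}m^{d-j}f_j.
\end{equation}
Let $E$ be any set of at most $cf_d$ edges. Then there exist
\begin{itemize}[nosep]
\item a set $R\subseteq V$ with $|R|\le C|V|/m$,
\item a hole $\sigma$ of $R$ that contains at most $Cm^d$ crossings, and
\item a set $G$ of at least $cm^d$ edges outside $E$, covering at most $Cm$ vertices,
\end{itemize}
such that every edge of $G$ has a crossing in $\sigma$.
\end{proposition}

The main conclusion is the dense subhypergraph $G$. The additional information about $E$, $R$ and $\sigma$ is needed only for Theorem~\ref{thm:dense}.

The guiding example is an arrangement of hyperplanes. If each hyperplane is sampled with probability $1/m$, then a typical cell of the sample is cut by about $m$ hyperplanes and contains about $m^d$ vertices of the arrangement. For general sets, the danger is that nearly all crossings lie in a few huge holes while the other holes are empty. We exclude this in four steps.

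\paragraph{Step I.} Alexander duality attaches a cycle of edges to each hole. When a hole is subdivided, its cycle is the sum of the cycles of the pieces. A sample of rate $p$ has about $p^df_d$ holes with a nonzero cycle (Section~\ref{sec:holes}).

\paragraph{Step II.} These cycles are short on average. The reason is that a vertex can occur in the cycle of a hole only if deleting it merges that hole with another. The number of such merges is a derivative with respect to $p$ (Section~\ref{sec:flags}).

\paragraph{Step III.} Two adjacent edges of a cycle involve $d+1$ vertices, while the number of holes grows only like $p^d$. So, when the sample grows, adjacent edges are almost always separated by an edge with a new vertex. After $d$ rounds we reach an edge all of whose vertices are new, and it has a crossing inside the original hole. It follows that a positive fraction of the crossings lie in holes with $O(m^d)$ crossings (Section~\ref{sec:light}).

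\paragraph{Step IV.} Inside some such hole, the edges have average codegree $\Omega(m)$. Since there are only $O(m^d)$ of them, many are concentrated on $O(m)$ vertices (Section~\ref{sec:patch}).

\medskip
To pass from a dense subhypergraph to a complete one, we use a theorem of Fox, Gromov, Lafforgue, Naor and Pach.

\begin{theorem}[\cite{FGLNP}; see also \cite{FPS}]\label{thm:FGLNP}
Let $P_1,\dots,P_d\subseteq\R^\ell$ be finite. Suppose that a semialgebraic relation of complexity at most $\kappa$ holds for at least $\alpha|P_1|\cdots|P_d|$ tuples in $P_1\times\dots\times P_d$. Then it holds for all tuples in some $P_1'\times\dots\times P_d'$, where $P_i'\subseteq P_i$ and $|P_i'|\ge\gamma|P_i|$, with $\gamma=\gamma(d,\ell,\kappa,\alpha)>0$.
\end{theorem}

A semialgebraic set of complexity at most $s$ is described by a bounded number of real parameters. By quantifier elimination, having a common point is a semialgebraic relation of bounded complexity in these parameters. Splitting a family at random into $d$ parts, we obtain the following consequence.

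\begin{lemma}\label{lem:semidense}
Theorem~\ref{thm:dense} holds for semialgebraic sets of complexity at most $s$ in place of convex sets, with $\gamma$ depending also on $s$.
\end{lemma}

\section{The upper bound---proof in detail}\label{sec:proof}

\subsection{Holes and their cycles}\label{sec:holes}

We regard sets of edges as chains, so that their sum is the symmetric difference. For $R\subseteq V$, write $f_j(R)$ for the number of intersecting $j$-subsets of $R$.

\begin{lemma}\label{lem:cycles}
Let $\cF$ be $\beta$-tame. To each $R\subseteq V$ and each hole $\sigma$ of $R$ one can assign a set $z_R(\sigma)$ of edges contained in $R$, so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every $(d-1)$-set lies in an even number of members of $z_R(\sigma)$.
\item If $R\subseteq R'$, then $z_R(\sigma)=\sum_{\sigma'}z_{R'}(\sigma')$, summed over the holes $\sigma'\subseteq\sigma$ of $R'$.
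\item If $e\in z_R(\sigma)$, then $A_e$ meets the closure $\overline\sigma$.
\item The number $h(R)$ of holes with $z_R(\sigma)\ne\varnothing$ satisfies
\[
f_d(R)-\beta\sum_{j=1}^{d-1}f_j(R)\le h(R)\le2\beta\sum_{j=1}^{d}f_j(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_R$ be the nerve of $(A_v)_{v\in R}$, whose faces are the nonempty $S\subseteq R$ with $A_S\neq\varnothing$. By (T3), it has dimension at most $d-1$. So $H_{d-1}(N_R)$ is the space of $(d-1)$-cycles, and these are exactly the sets of edges in $R$ that satisfy (a).

Consider the Mayer--Vietoris double complex
\[
D_{i,j}=\bigoplus_{S\subseteq R,\ |S|=i+1}C_j(A_S)\qquad(i,j\ge0).
\]
One differential is the simplicial boundary $\partial$. The other, $\delta$, sends a chain on $A_S$ to the sum of its copies on the sets $A_{S\setminus\{v\}}$ with $v\in S$.

There are two chain maps out of the total complex. The first adds up the components of $D_{0,j}$ to give a chain in $C_j(U_R)$, and vanishes on $D_{i,j}$ for $i>0$. It induces an isomorphism in homology, because the indices of the sets containing a given simplex span a full simplex. The second sends each vertex of $A_S$, viewed in $D_{|S|-1,0}$, to the face $S$ of $N_R$, and vanishes on $D_{i,j}$ for $j>0$. Together they define a map
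\[
\nu\colon H_{d-1}(U_R)\longrightarrow H_{d-1}(N_R),
\]
which commutes with enlarging $R$ and with enlarging the individual sets.

Alexander duality identifies $H_{d-1}(U_R)$ with $\widetilde H^0(S^d\setminus U_R)$, the space of functions on the holes modulo constants. This identification is also natural with respect to inclusions. Define $z_R(\sigma)$ to be the image under $\nu$ of the indicator function of $\sigma$. Then (a) holds by definition, and (b) holds by naturality.

For (c), note that the boundary of $\sigma$ is the union of the subcomplexes $A_v\cap\overline\sigma$ with $v\in R$. The indicator of $\sigma$ is locally constant away from this boundary. By naturality, $z_R(\sigma)$ is a cycle in the nerve of $(A_v\cap\overline\sigma)_{v\in R}$.

For the upper bound in (d), filtering the total complex by $i$ gives
\[
b:=\dim H_{d-1}(U_R)\le\sum_{\varnothing\ne S\subseteq R}\dim H_{d-|S|}(A_S)\le\beta\sum_{j=1}^df_j(R).
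\]
There are $b+1$ holes, and $h(R)=0$ if $b=0$. Hence $h(R)\le2b$.

For the lower bound, the cycles $z_R(\sigma)$ span the image of $\nu$, so it suffices to bound the rank of $\nu$. Choose one vertex in $A_e$ for each edge $e\subseteq R$. These vertices span a subspace $W\subseteq D_{d-1,0}$ of dimension $f_d(R)$, on which the second chain map is injective.

Given $w_0\in W$, we seek successively $w_j\in D_{d-1-j,j}$ with $\partial w_j=\delta w_{j-1}$, for $j=1,\dots,d-1$. At step $j$ the chain $\delta w_{j-1}$ is a $\partial$-cycle. It is a boundary precisely when its class in $\bigoplus_{|S|=d-j}H_{j-1}(A_S)$ vanishes. This imposes at most $\beta f_{d-j}(R)$ linear conditions on $w_0$, and on their common kernel we choose $w_j$ to depend linearly on $w_0$. If all conditions hold, then $w_0+\dots+w_{d-1}$ is a cycle of the total complex. So the rank of $\nu$ is at least $f_d(R)-\beta\sum_{j<d}f_j(R)$.
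\end{proof}

If the sets $A_v$ are convex, then every nonempty $A_S$ is acyclic, and the second chain map also induces an isomorphism in homology. So in that case $\nu$ is an isomorphism. This is the homological nerve theorem.

\subsection{From holes to flags}\label{sec:flags}

Until the end of Section~\ref{sec:patch}, fix a $\beta$-tame family and a number $m$ satisfying~\eqref{eq:many}. We assume that $m$ is large in terms of $d$ and $\beta$. Give the vertices independent uniform labels in $[0,1]$, and let $R_p$ be the set of vertices with label at most $p$.

A \emph{$j$-flag} of $R$ is a pair $(\sigma,S)$, where $\sigma$ is a hole of $R$ and $S$ is a $j$-set contained in some edge of $z_R(\sigma)$. Let $F_j(R)$ be the number of $j$-flags, and put $\Phi_j(p)=\E F_j(R_p)$. Thus $F_0(R)=h(R)$.

For $p\ge1/m$, inequality~\eqref{eq:many} gives $\sum_{j<d}p^jf_j\le p^df_d/(2\beta)$. So Lemma~\ref{lem:cycles}(d) yields
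\begin{equation}\label{eq:holes}
\tfrac12p^df_d\le\Phi_0(p)\le4\beta p^df_d\qquad(1/m\le p\le1).
\end{equation}

\begin{lemma}\label{lem:merge}
Let $0\le j\le d-1$ and $v\in R$. Then $F_j(R)-F_j(R\setminus\{v\})$ is at least half the number of $(j+1)$-flags $(\sigma,S')$ of $R$ with $v\in S'$.
\end{lemma}

\begin{proof}
Every $j$-flag of $R\setminus\{v\}$ has its $j$-set disjoint from $\{v\}$. So fix a $j$-set $S\not\ni v$ and a hole $\rho$ of $R\setminus\{v\}$. Among the holes $\sigma\subseteq\rho$ of $R$, let $a$ be the number for which $(\sigma,S)$ is a flag, and let $a'\le a$ be the number for which $(\sigma,S\cup\{v\})$ is a flag. Let $\iota=1$ if $(\rho,S)$ is a flag of $R\setminus\{v\}$, and $\iota=0$ otherwise.

By Lemma~\ref{lem:cycles}(b), the cycles of these holes $\sigma$ sum to $z_{R\setminus\{v\}}(\rho)$. Hence $a\ge\iota$. Moreover, no edge of this sum contains $v$, so $a'\ne1$. If $a'=0$, then $a-\iota\ge0=a'/2$. If $a'\ge2$, then $a-\iota\ge a'-1\ge a'/2$. Summing over $S$ and $\rho$ proves the lemma.
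\end{proof}

\begin{lemma}\label{lem:flags}
There is $C_1=C_1(d,\beta)\ge1$ such that $\Phi_{d-1}(p)\le C_1p^df_d$ whenever $1/m\le p\le2^{1-d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:merge}, the functions $\Phi_0,\dots,\Phi_{d-1}$ are nondecreasing. Differentiating the polynomial $\Phi_j$ gives the Margulis--Russo formula, and applying Lemma~\ref{lem:merge} to it gives
\[
p\,\Phi_j'(p)=\E\sum_{v\in R_p}\bigl(F_j(R_p)-F_j(R_p\setminus\{v\})\bigr)\ge\tfrac12\Phi_{j+1}(p).
\]
So for $j\le d-2$ and $p\le1/2$,
\[
\Phi_{j+1}(p)\ln2\le\int_p^{2p}\Phi_{j+1}(x)\,\frac{dx}{x}\le2\Phi_j(2p),
\]
whence $\Phi_{j+1}(p)\le3\Phi_j(2p)$. It follows that $\Phi_{d-1}(p)\le3^{d-1}\Phi_0(2^{d-1}p)$. Now use~\eqref{eq:holes}.
\end{proof}

\subsection{From flags to light holes}\label{sec:light}

Let $w(\sigma)$ be the number of crossings contained in a hole $\sigma$. Call $\sigma$ \emph{light} if $w(\sigma)\le16\beta m^d$.

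\begin{lemma}\label{lem:light}
There is $c_2=c_2(d,\beta)>0$ such that the expected number of crossings in light holes of $R_{1/m}$ is at least $c_2f_d$.
\end{lemma}

\begin{proof}
Define $K_0=1$ and $K_i=4dC_1K_{i-1}^{d+1}$ for $1\le i\le d$. Put $p_i=K_i/m$ and $R^i=R_{p_i}$. Since $m$ is large, we have $p_d\le2^{1-d}$.

For $i\ge1$, call a $(d-1)$-flag $(\sigma,\tau)$ of $R^i$ \emph{stale} if every edge of $z_{R^i}(\sigma)$ through $\tau$ is contained in $R^{i-1}$. By Lemma~\ref{lem:cycles}(a), there are at least two such edges, so they cover at least $d+1$ vertices. Given $R^i$, each of its vertices lies in $R^{i-1}$ independently with probability $p_{i-1}/p_i$. By Lemma~\ref{lem:flags}, the expected number of stale flags of $R^i$ is at most
\[
C_1p_i^df_d\Bigl(\frac{p_{i-1}}{p_i}\Bigr)^{d+1}=\frac{C_1K_{i-1}^{d+1}}{K_i}\,p_0^df_d=\frac{p_0^df_d}{4d}.
\]
Call a hole $\sigma_0$ of $R^0$ \emph{good} if $z_{R^0}(\sigma_0)\ne\varnothing$ and $\sigma_0$ does not contain the hole of any stale flag of $R^1,\dots,R^d$. Each stale flag rules out only one hole of $R^0$. By~\eqref{eq:holes}, the expected number of good holes is at least $p_0^df_d/4$.

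\smallskip
We claim that every good hole $\sigma_0$ contains a crossing of an edge that lies in $R^d$. To see this, we find holes $\sigma_i\subseteq\sigma_0$ of $R^i$ and edges $e_i\in z_{R^i}(\sigma_i)$ such that $e_i$ has at least $i$ vertices outside $R^0$.

Let $e_0$ be any edge of $z_{R^0}(\sigma_0)$. Given $\sigma_{i-1}$ and $e_{i-1}$, where $i\le d$, choose a $(d-1)$-set $\tau\subseteq e_{i-1}$ with at least $i-1$ vertices outside $R^0$. By Lemma~\ref{lem:cycles}(b), some hole $\sigma_i\subseteq\sigma_{i-1}$ of $R^i$ has $e_{i-1}\in z_{R^i}(\sigma_i)$. The flag $(\sigma_i,\tau)$ is not stale, so some edge $e_i\supseteq\tau$ of $z_{R^i}(\sigma_i)$ is not contained in $R^{i-1}$. Since $\tau\subseteq R^{i-1}$, the vertex of $e_i\setminus\tau$ lies outside $R^{i-1}$, and so outside $R^0$. This completes the inductive step.

The edge $e_d$ is disjoint from $R^0$, so $A_{e_d}$ misses $U_{R^0}$ by (T3). By Lemma~\ref{lem:cycles}(c), it meets $\overline{\sigma_d}\subseteq\overline{\sigma_0}$. As $\overline{\sigma_0}\setminus\sigma_0\subseteq U_{R^0}$, some crossing of $e_d$ lies in $\sigma_0$. This proves the claim.

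\smallskip
Given $R^0$, each other vertex lies in $R^d$ independently with probability at most $p_d$. By the claim, a hole $\sigma_0$ is therefore good with conditional probability at most $p_d^d\,w(\sigma_0)$. Put $w_0=p_d^{-d}/(32\beta)$. By~\eqref{eq:holes}, the expected number of good holes with $w(\sigma_0)<w_0$ is at most
\[
\Phi_0(p_0)/(32\beta)\le p_0^df_d/8.
\]
There are at most $\beta f_d$ crossings, so at most $p_0^df_d/16$ holes fail to be light. Hence the expected number of light holes with $w(\sigma_0)\ge w_0$ is at least $p_0^df_d/16$. The lemma follows with $c_2=1/(512\beta K_d^d)$.
\end{proof}

\subsection{From a light hole to a dense subfamily}\label{sec:patch}

\begin{lemma}\label{lem:tree}
Consider the pairs $(\tau,\sigma)$, where $\tau$ is a $(d-1)$-set and $\sigma$ is a hole of $R_{1/m}$ containing a crossing of an edge through $\tau$. The expected number of such pairs is at most $3d\beta f_d/m$.
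\end{lemma}

\begin{proof}
Write $R=R_{1/m}$. Fix $\tau$ and a component $\Gamma$ of $A_\tau$, and let $n_\Gamma$ be the number of crossings in $\Gamma$ of edges through $\tau$. These crossings are pairwise disjoint connected subcomplexes of $\Gamma$. They contain every point of $\Gamma$ that lies in some $A_v$ with $v\notin\tau$.

Join two of these crossings if some path in $\Gamma$ connects them without meeting a third. Since $\Gamma$ is connected, so is the resulting graph. Fix a spanning tree of it, independently of $R$.

Only sets $\tau$ disjoint from $R$ contribute to the count. For such $\tau$, delete from the tree the crossings of the edges $\tau\cup\{v\}$ with $v\in R$. Any two adjacent surviving crossings are joined by a path that avoids $U_R$. So each component of the remaining forest lies in a single hole. The number of components is at most one plus the sum of the degrees of the deleted nodes, and the expectation of this quantity is at most $1+2n_\Gamma/m$.

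There are at most $\beta f_{d-1}$ choices of $(\tau,\Gamma)$, and the numbers $n_\Gamma$ sum to at most $d\beta f_d$. Finally, $\beta f_{d-1}\le f_d/(2m)$ by~\eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
Let $R=R_{1/m}$ and $L=4\beta/c_2$, and take $c\le c_2/(4\beta)$. For a hole $\sigma$ of $R$, let $G_\sigma$ be the set of edges outside $E$ that have a crossing in $\sigma$, provided that $\sigma$ is light and $|R|\le L|V|/m$. Otherwise let $G_\sigma=\varnothing$. Let $\partial G_\sigma$ be the family of $(d-1)$-sets contained in edges of $G_\sigma$.

By Markov's inequality, $|R|>L|V|/m$ with probability at most $1/L$. Each edge has at most $\beta$ crossings, so Lemma~\ref{lem:light} gives
\[
\E\sum_\sigma|G_\sigma|\ge\frac1\beta\Bigl(c_2f_d-\beta|E|-\frac{\beta f_d}{L}\Bigr)\ge\frac{c_2f_d}{2\beta}.
\]
Put $\lambda=c_2m/(12d\beta^2)$. By Lemma~\ref{lem:tree}, $\E\sum_\sigma\lambda|\partial G_\sigma|\le c_2f_d/(4\beta)$. So there are $R$ and $\sigma$ with $|G_\sigma|>\lambda|\partial G_\sigma|$. In particular, $\sigma$ is light and $|R|\le L|V|/m$.

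As long as some $(d-1)$-set lies in a positive number of edges of $G_\sigma$ that is less than $\lambda$, delete those edges. A nonempty hypergraph $G$ remains, in which each $(d-1)$-set that lies in an edge lies in at least $\lambda$ edges.

A nonempty $k$-uniform hypergraph with the corresponding property has at least $\lambda^k/k!$ edges. This is clear for $k=1$. For larger $k$, it has at least $\lambda$ nonisolated vertices, and induction applies to the link of each.

Thus $|G|\ge\lambda^d/d!$, and each vertex covered by $G$ has degree at least $\lambda^{d-1}/(d-1)!$. Since $\sigma$ is light, $|G|\le16\beta m^d$. So $G$ covers at most $16\beta\,d!\,m^d/\lambda^{d-1}$ vertices. As $\lambda$ is a constant multiple of $m$, the proposition follows.
\end{proof}

\subsection{The semialgebraic case}\label{sec:semi}

\begin{proof}[Proof of Theorem~\ref{thm:refined} in case \textup{(a)}]
We first make the sets compact. Choose a point $x_e\in A_e$ for each edge $e$. Each $A_v$ is a union of boundedly many sets of the form $\{P_i=0,\ Q_j>0\text{ for all }i,j\}$. Replace each condition $Q_j>0$ by $Q_j\ge\eta$, and intersect with a large closed ball. For small $\eta>0$, the new sets still contain the points $x_e$. So the edges are unchanged, no $f_j$ increases, and the complexity stays bounded. Discard any empty sets.

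For $\rho_v>0$, define
\[
B_v=\{x:\dist(x,A_v)\le\rho_v\},\qquad\Sigma_v=\{x:\dist(x,A_v)=\rho_v\}.
\]
If the $\rho_v$ are small, then $(B_v)$ and $(A_v)$ have the same intersecting subfamilies, by compactness. In particular, every point lies in fewer than $dt$ of the $B_v$, since $\cH_d(\cF)$ is $K^{(d)}_{t,\dots,t}$-free.

For $|S|=d+1$, the semialgebraic map $x\mapsto(\dist(x,A_v))_{v\in S}$ from $\R^d$ to $\R^{d+1}$ has an image of measure zero. So for generic $\rho_v$, no $d+1$ of the $\Sigma_v$ meet. The sets $\Sigma_v$ have bounded complexity by quantifier elimination. Therefore $\cF'=(\Sigma_v)_{v\in V}$ is $\beta$-tame for some $\beta=\beta(d,s)$. Every intersecting subfamily of $\cF'$ is also intersecting in $\cF$.

Next we bound the number of edges $e$ of $\cF$ that are not edges of $\cF'$. Choose $x\in B_e$ for which $S=\{v\in e:x\in\Sigma_v\}$ is as large as possible. Then $S\ne e$. Let $\Gamma$ be the component of $\Sigma_S$ that contains $x$, where $\Sigma_\varnothing=\R^d$.

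By maximality, every $y\in\Gamma\cap B_e$ satisfies $\dist(y,A_v)<\rho_v$ for all $v\in e\setminus S$. So $\Gamma\cap B_e$ is both open and closed in $\Gamma$, and hence $\Gamma\subseteq B_e$. Since $B_e$ is bounded, $S\ne\varnothing$. Thus $e$ is determined by the intersecting set $S$, one of the at most $\beta$ components of $\Sigma_S$, and $d-|S|$ of the sets $B_v$ containing a fixed point of that component. It follows that
\begin{equation}\label{eq:loss}
f_d\le f_d(\cF')+\beta\sum_{j=1}^{d-1}(dt)^{d-j}f_j.
\end{equation}

Let $m=Mt$, where $M$ is large in terms of $d$ and $s$. If $\cF'$ satisfies~\eqref{eq:many}, then Proposition~\ref{prop:patch} gives at most $Cm$ sets spanning at least $cm^d$ edges. Lemma~\ref{lem:semidense} then gives a complete $d$-partite subhypergraph with parts of size $\Omega_{d,s}(m)$. This is at least $t$ for large $M$, a contradiction. Hence $f_d(\cF')\le2\beta\sum_{j<d}m^{d-j}f_j$, and~\eqref{eq:loss} completes the proof.
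\end{proof}

\subsection{The convex case}\label{sec:convex}

To prove Theorem~\ref{thm:dense}, we shrink the convex sets to polytopes with boundedly many vertices while keeping a positive fraction of the edges. The next lemma allows us to do this for one member of an edge at a time.

A \emph{$q$-block} is a family of convex sets indexed by a disjoint union $W=W_1\cup\dots\cup W_d$, with $|W_i|=q$, such that every $d$-set meeting all the $W_i$ is an edge and no $d+1$ of the sets have a common point.

\begin{lemma}\label{lem:shrink}
For each $d\ge2$ there is $q$ with the following property. Consider a $q$-block in $\R^d$, and a point $x_e\in A_e$ for each of its edges $e$. Let $0\le j<d$ and $P=W_1\cup\dots\cup W_j$. Then there are a $(d-1)$-set $\tau\subseteq W$ with $|\tau\cap P|\ge j$ and a vertex $y\in W\setminus\tau$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $y\in P$ and $\tau\cup\{y\}$ is an edge, or
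\item $A_\tau$ meets $\conv\{x_e:y\in e\subseteq W\setminus\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that no edge has more than $j$ vertices in $P$, since otherwise (i) holds. Replacing $A_v$ by $\conv\{x_e:v\in e\}$, we may also assume that the sets are polytopes, so that the family is $1$-tame. Let $c,C$ be given by Proposition~\ref{prop:patch} for $\beta=1$. Choose integers $L$, $m$ and $q$ in this order, each large in terms of $d$ and its predecessors, with $L$ dividing $q$.

Let $V$ consist of $P$ and $q/L$ vertices from each of $W_{j+1},\dots,W_d$. From now on we work with the subfamily indexed by $V$. It has $f_d\ge q^dL^{j-d}$ and $f_i\le(dq)^i$, so~\eqref{eq:many} holds for large $q$.

We define an exceptional set $E$ of edges of two kinds. First, $E$ contains the edges with fewer than $j$ vertices in $P$. Their number is at most
\[
(dq/L)^{d-j+1}(dq)^{j-1}\le d^df_d/L\le cf_d/2.
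\]
Second, $E$ contains the edges through any $(d-1)$-set that lies in fewer than
\[
\Delta=\frac{cf_d}{2(dq)^{d-1}}\ge\frac{cq}{2d^{d-1}L^d}
\]
edges. There are at most $cf_d/2$ of these as well.

Let $R,\sigma,G$ be given by Proposition~\ref{prop:patch}. Since $m$ is large in terms of $L$, we have $|R|\le Cdq/m\le\Delta/2$. Let $\mathcal T$ be the family of $(d-1)$-sets that lie in an edge of $G$ and have $j$ vertices in $P$. Every edge of $G$ has exactly $j<d$ vertices in $P$, so it contains a member of $\mathcal T$. Each member of $\mathcal T$ lies in at most $Cm$ edges of $G$. Hence $|\mathcal T|\ge(c/C)m^{d-1}$.

Each $\tau\in\mathcal T$ is disjoint from $R$, and lies in at least $\Delta-|R|\ge\Delta/2$ edges disjoint from $R$. In total this gives at least $|\mathcal T|\Delta/(2d)$ edges, which exceeds $Cm^d$ for large $q$. Their crossings lie in holes of $R$, and cannot all lie in $\sigma$. On the other hand, $A_\tau$ meets $\sigma$ for every $\tau\in\mathcal T$. So for some $\tau\in\mathcal T$, the set $A_\tau$ meets two different holes of $R$.

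For $v\in R$, put $A_v'=\conv\{x_e:v\in e\subseteq R\}\subseteq A_v$, and let $U'$ be the union of these polytopes. The families $(A_v')_{v\in R}$ and $(A_v)_{v\in R}$ have the same edges. For both of them, the map $\nu$ of Section~\ref{sec:holes} is an isomorphism onto the same space of cycles. So the inclusion $U'\subseteq U_R$ induces an isomorphism on $H_{d-1}$.

By Alexander duality, different holes of $R$ lie in different components of $S^d\setminus U'$. As $A_\tau$ is connected, it meets $A_y'$ for some $y\in R$. Since $R\cap\tau=\varnothing$, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Adding empty sets, we may assume that $|V|=n$. We may also assume that $n$ is large, since for bounded $n$ a single edge suffices. Let $q$ be as in Lemma~\ref{lem:shrink}, and define
\[
\alpha_0=\alpha,\qquad\alpha_{j+1}=\frac{\alpha_j^{q^d}}{2^{d+2}(dq)!}.
\]
Let $\veps>0$ be small in terms of $q$ and $\alpha_0,\dots,\alpha_d$. If $f_{d+1}\ge\veps n^{d+1}$, then the fractional Helly theorem~\cite{KL} gives $\Omega_{d,\veps}(n)$ sets with a common point, and we are done. So assume that $f_{d+1}<\veps n^{d+1}$. This remains true when sets are replaced by subsets.

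We repeatedly replace some sets by convex subsets and \emph{mark} them. A marked set will always be the convex hull of at most $(dq)^{d-1}$ points. We show by induction on $j\le d$ that we can arrange the following:
\begin{center}
at least $\alpha_jn^d$ edges have at least $j$ marked vertices.
\end{center}
For $j=0$ nothing needs to be done. Suppose that the statement holds for some $j<d$, and choose a point $x_e\in A_e$ for every current edge $e$.

Order each of the edges counted above so that its first $j$ vertices are marked. This gives a set $T\subseteq V^d$ of density at least $\alpha_j$. By $d$ applications of Jensen's inequality, there are at least $\alpha_j^{q^d}n^{dq}$ choices of sequences $W_1,\dots,W_d\in V^q$ with $W_1\times\dots\times W_d\subseteq T$. At most $(dq)^2n^{dq-1}$ of these choices repeat a vertex, and at most $(dq)^{d+1}\veps n^{dq}$ contain an intersecting $(d+1)$-set. So at least $\frac12\alpha_j^{q^d}n^{dq}$ of them are $q$-blocks whose first $j$ parts are marked.

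For each such block, take $\tau$ and $y$ from Lemma~\ref{lem:shrink}, and let $Q$ be the set of its other $dq-d$ vertices. A triple $(\tau,y,Q)$ arises from at most $(dq)!$ blocks. So for some fixed $Q$, there are at least $2^d\alpha_{j+1}n^d$ pairs $(\tau,y)$ that all satisfy (i) or all satisfy (ii). In each pair, $\tau$ has at least $j$ marked vertices.

In case (i), we already have at least $\alpha_{j+1}n^d$ edges with $j+1$ marked vertices.

In case (ii), each pair satisfies $A_\tau\cap A_y^Q\ne\varnothing$, where
\[
A_y^Q=\conv\{x_e:y\in e\subseteq Q\cup\{y\}\}\subseteq A_y.
\]
Choose $Y\subseteq V$ uniformly at random. For each $y\in Y$, replace $A_y$ by $A_y^Q$ and mark it. With probability $2^{-d}$, a given pair has $y\in Y$ and $\tau\cap Y=\varnothing$, and then $\tau\cup\{y\}$ is an edge with at least $j+1$ marked vertices. Distinct such pairs give distinct edges. So some choice of $Y$ completes the inductive step.

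For $j=d$, the marked sets span at least $\alpha_dn^d$ edges and have bounded semialgebraic complexity. Lemma~\ref{lem:semidense} gives a complete $d$-partite subhypergraph of linear size. It is also a subhypergraph of the original $\cH_d(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined} in case \textup{(b)}]
Choose a point $x_e\in A_e$ for each edge, and replace $A_v$ by $\conv\{x_e:v\in e\}$. The new family is $1$-tame and has the same edges, and no $f_j$ has increased. Let $m=Mt$, where $M$ is large in terms of $d$. If~\eqref{eq:many} held, then Proposition~\ref{prop:patch} would give at most $Cm$ convex sets spanning at least $cm^d$ edges. Theorem~\ref{thm:dense} would then give a copy of $K^{(d)}_{t,\dots,t}$. Hence $f_d\le2\sum_{j<d}m^{d-j}f_j$.
\end{proof}

\subsection{From one family to several families}\label{sec:partite}

We prove the upper bound in Theorem~\ref{thm:dichotomy} for families of arbitrary sizes. The lifting in the proof is a variant of the one in~\cite{CDLSW}.

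\begin{proposition}\label{prop:partite}
Let $r\ge d\ge2$. Let $\cB_1,\dots,\cB_r$ be families of convex sets in $\R^d$ of sizes $n_1,\dots,n_r\ge1$, the first $d$ of which are packings. If their $r$-partite intersection hypergraph is $K^{(r)}_{t,\dots,t}$-free, then it has
\[
O_r\Bigl(\frac{t\,n_1\cdots n_r}{\min_in_i}\Bigr)
\]
edges. The same holds for semialgebraic sets of complexity at most $s$, with a constant depending also on $s$.
\end{proposition}

\begin{proof}
We may assume that every $n_i\ge t$, as the bound is trivial otherwise. Multiply every set by $[0,\max_in_i]^{r-d}$ to obtain subsets of $\R^r$. For $j>d$, intersect the $i$-th member of $\cB_j$ with the hyperplane $\{x_j=i\}$. This preserves the $r$-partite intersection hypergraph, as well as convexity or bounded complexity. All $r$ families are now packings.

Let $\cF$ be the union of these families. No $r+1$ of its members have a common point, and $\cH_r(\cF)$ is exactly the $r$-partite intersection hypergraph. So Theorem~\ref{thm:refined} applies in $\R^r$. For $j<r$,
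\[
t^{r-j}f_j\le\sum_{J\subseteq[r],\,|J|=j}t^{r-j}\prod_{i\in J}n_i\le\binom rj\frac{t\,n_1\cdots n_r}{\min_in_i},
\]
and the proposition follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:dense} does not extend to $(d-1)$-tuples when $d\ge3$. Realize a random bipartite graph as the intersection graph of convex sets in $\R^3$, multiply the sets by a cube of dimension $d-3$, and add one packing of parallel slices for each new coordinate. A positive fraction of the $(d-1)$-tuples then intersect, but every copy of $K^{(d-1)}_{t,\dots,t}$ has $t=O(\log n)$.

Theorem~\ref{thm:dense} holds for all families of convex sets, whereas Theorem~\ref{thm:main}(b) excludes $(d+1)$-fold intersections. In the plane this restriction is unnecessary~\cite{HMST}. Our argument uses it to make the cycle of a hole unique and to keep crossings disjoint. For semialgebraic sets we removed it by passing to boundaries, but intersections of boundaries of convex sets can have arbitrarily large Betti numbers.

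\begin{question}
For $d\ge3$, does every family of $n$ convex sets in $\R^d$ with a $K^{(d)}_{t,\dots,t}$-free intersection hypergraph satisfy $f_d=O_d(tn^{d-1})$?
\end{question}

Proposition~\ref{prop:patch} and the theorem of Erd\H{o}s~\cite{Erd} show that every $\beta$-tame family with a $K^{(d)}_{t,\dots,t}$-free intersection hypergraph has $f_d=O_{d,\beta,t}(n^{d-1})$. So the exponent $d-1$ requires neither convexity nor algebraic structure. The dependence on $t$ obtained in this way is poor.

\begin{question}
Is $f_d=O_{d,\beta}(tn^{d-1})$ for all such $\beta$-tame families?
\end{question}

\end{document}
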